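\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,bbm,enumitem,hyperref}
\newtheorem{theo}{Theorem}
\numberwithin{theo}{section}
\numberwithin{equation}{section}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{koro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{beis}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\setlist[enumerate]{leftmargin=*,label=\roman*)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbbm 1}
\newcommand{\fg}{\mathfrak g}
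\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\sW}{\mathsf W}
\newcommand{\sA}{\mathsf A}
\newcommand{\lp}[1]{\langle #1\rangle}

\begin{document}
\title[Fusion for quantum coideals]{Fusion for quantum coideals and Jones--Wenzl projectors at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We restrict tilting modules for a quantum group at a root of unity to the coideal subalgebra of a symmetric pair, and we determine the resulting module category modulo negligible morphisms. For every involution of a simple Lie algebra and every positive even level, it is the invertible module category over the Verlinde category attached to the involution. Its simple objects and fusion rules are those of a twisted affine Lie algebra. We also determine the odd levels at which this holds. The main step is a Schur--Weyl duality: all intertwiners are generated by the $K$-matrix. As an application we obtain Jones--Wenzl projectors and finite depth subfactors for all these symmetric pairs.
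\end{abstract}
\maketitle

\section{Introduction}

Quantum invariants of $3$-manifolds require a representation theory with finitely many simple objects. For a quantum group $U=U_q(\fg)$ one specialises $q$ to a root of unity and removes the tilting modules of quantum dimension zero, \cite{AP}. The result is the Verlinde category $\cC$, which also describes the integrable modules of a fixed level $k$ for the affine Lie algebra, \cite{Fi}. An involution $\theta$ of $\fg$ gives a coideal subalgebra $B\subset U$, whose representations form a braided module category over those of $U$, \cite{Ko20}. In this paper we decide when this module category survives the truncation, and we identify what is left of it.

Our starting point is the work of Stroppel and Wojciechowski \cite{SW} on $\fg=\mathfrak{sl}_2$ at generic $q$. They show that one additional morphism, a dot, generates all intertwiners. They describe the Jones--Wenzl projectors, and they begin a recoupling theory modelled on the one behind the Turaev--Viro invariants. State sums need a finite semisimple version of their category. We construct it, for all symmetric pairs with $\fg$ simple.

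The closest earlier work is by Wenzl \cite{We12}. He used $q$-Brauer algebras to construct module categories and subfactors for the orthogonal and symplectic subgroups of the unitary group. Markov traces on Hecke algebras of type $B$, which belong to type AIII, were computed by Orellana \cite{Or}. Moore \cite{Mo} obtains module categories for $\mathfrak{sl}_2$ by semisimplifying comodule algebras. For general symmetric pairs the module category was identified for formal $q$ in \cite{DNTY23}, and the associated skein theory is developed in \cite{CJR}. The structure of the coideals themselves at roots of unity is studied in \cite{BS}, \cite{SZ}. The fusion rules which we find are known from twisted affine Lie algebras, \cite{GG}, \cite{QRS}, \cite{DM}. What we add is that the coideals produce these categories.

\subsection*{Overview and results}
In Section~\ref{sec:main} we introduce the category $\cM$ of restricted tilting modules at level $k$ and state the two main results. They hold for all even $k\geq2$, and for all $k\geq1$ in types AII, BII, CII, DII, EIV and FII. Theorem~\ref{thm:SW} says that $\cM$ is generated by the $K$-matrix. Theorem~\ref{thm:fusion} gives an equivalence
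\[
\cM/(\text{negligible morphisms})\;\simeq\;\cC_\sigma ,
\]
where $\cC_\sigma$ is the invertible $\cC$-module category attached to the diagram automorphism $\sigma$ in the outer class of $\theta$. It also gives the simple objects, their dimensions and the fusion rules. At the remaining levels the action does not descend to $\cC$.

Section~\ref{sec:loops} sets up a string calculus for loops carrying a $K$-matrix. In Section~\ref{sec:generic} we evaluate the closed loops for generic $q$, and in Section~\ref{sec:ideal} we find an object of $\cC_\sigma$ on which they take the same values at the root of unity. The two categories are compared in Section~\ref{sec:proofs}. Section~\ref{sec:appl} contains the applications.

Throughout we use the coideal with balanced parameters, which for $\mathfrak{sl}_2$ is the one of \cite{SW}. For non-Hermitian pairs this is the only choice up to conjugation by the torus. We do not treat the other parameters for Hermitian pairs, and we do not classify the negligible objects of $\cM$.

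\section{Coideals at roots of unity}\label{sec:main}

Let $\fg$ be a simple complex Lie algebra and $G$ the simply connected group, with maximal torus $H$, weight lattice $P$ and dual Coxeter number $h^\vee$. Short roots satisfy $(\alpha,\alpha)=2$, and $\alpha^\vee=2\alpha/(\alpha,\alpha)$. The highest root is $\alpha_0$, with $(\alpha_0,\alpha_0)=2d$. The \emph{level} of $\lambda\in P^+$ is $(\lambda,\alpha_0^\vee)$. Nodes are numbered as in Bourbaki.

We use Lusztig's form of $U$ over $\cA=\C[q^{\pm1/n}]$, with $n$ sufficiently divisible and the comultiplication of \cite{SW}. All modules are of type $1$. The Weyl module $\Delta(\lambda)$ has highest weight vector $v_\lambda$, and we write $V_\lambda$ for it when it is simple. The braiding is $R$, the ribbon twist is $\mathsf t$ and the quantum trace is $\Tr_q$.

Fix an integer $k\geq1$ and put
\[
\kappa=k+h^\vee,\qquad \ell=d\kappa,\qquad \zeta^r=e^{\pi i r/\ell},\qquad P_k=\{\lambda\in P^+\mid(\lambda,\alpha_0^\vee)\leq k\}.
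\]
Let $\cT$ be the category of tilting modules at $q=\zeta$. Recall from \cite{AP}, \cite{BaKi} that the indecomposable module $T(\lambda)$ is negligible exactly for $\lambda\notin P_k$, and that $T(\lambda)=V_\lambda$ for $\lambda\in P_k$. The quotient $\cC$ of $\cT$ by the negligible morphisms is modular, with positive dimensions. The linkage principle holds for the affine Weyl group with translation lattice $\ell Q^\vee$.

\subsection{The coideal and its $K$-matrix}
Let $\theta\neq\id$ be an involution of $\fg$, with eigenspaces $\fg=\fk\oplus\fp$. The group $K=G^\theta$ is connected. Let $(I=I_\circ\sqcup I_\bullet,\tau)$ be the Satake diagram, so that $\theta$ acts on $P$ by $-w_\bullet\tau$. Put
\[
\Lambda=(1-\theta)P,\qquad \Gamma=\Lambda\cap P^+,\qquad \sigma=-w_0\tau .
\]
Then $\sigma$ is the diagram automorphism in the outer class of $\theta$. Twisting by $\sigma$ is a ribbon autoequivalence of the category of $U$-modules. By the Cartan--Helgason theorem, $\Gamma$ is the set of highest weights of the simple $G$-modules with a nonzero $K$-invariant vector. By \cite{Su} it is generated by
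\begin{equation}\label{eq:gens}
\omega_i+\omega_{\tau i}\quad(i\in I_\circ),\qquad\qquad \omega_i\quad(i=\tau i\in I_\circ\text{ adjacent to }I_\bullet).
\end{equation}

\begin{defi}
The \emph{balanced coideal} $B\subset U$ is generated by $E_j,F_j$ for $j\in I_\bullet$, by the $K_\mu$ with $\theta\mu=\mu$, and by
\[
B_i=F_i+c_iT_{w_\bullet}(E_{\tau i})K_i^{-1}\qquad(i\in I_\circ).
\]
Here the $c_i$ are the parameters of \cite{BK}, with their sign factors included, chosen such that $c_i=\pm c_{\tau i}$. Each of them is a root of unity times a power of $q$.
\end{defi}

Up to conjugation by the torus, $B$ is the coideal without parameter of \cite{DNTY19}. It specialises to $U(\fk)$ at $q=1$. We denote by $\dot B$ its modified integral form, \cite{BW18}. Thus $\dot B$-modules are graded by $P/\Lambda$, and $\dot B$ consists of those elements of the modified coideal which preserve Lusztig's integral form. It is again a right coideal. The trivial module is denoted $\one$.

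\begin{defi}[{\cite[\S1]{DNTY19}}]
A \emph{$\sigma$-braiding} on a right module category is a natural isomorphism $\eta_{X,W}\colon X\otimes\sigma W\to X\otimes W$ such that
\begin{equation}\label{eq:braid}
\begin{aligned}
\eta_{X\otimes V,W}&=(1\otimes R_{W,V})(\eta_{X,W}\otimes1)(1\otimes R_{V,\sigma W}),\\
\eta_{X,V\otimes W}&=\eta_{X\otimes V,W}\,(\eta_{X,V}\otimes 1).
\end{aligned}
\end{equation}
\end{defi}

We collect the known facts about $B$ which we use.

\begin{prop}\label{prop:known}
The following hold.
\begin{enumerate}
\item For generic $q$, the space $\Hom_B(V_\lambda,\one)$ has dimension $1$ if $\lambda\in\Gamma$, and is zero otherwise.
\item Over $\cA$ we have $\Delta(\lambda)=\dot Bv_\lambda$.
\item The restrictions of $U$-modules to $B$ carry a $\sigma$-braiding. The $K$-matrix $\eta_{\one,W}$ is $\mathfrak X\,\xi\,T_{w_\bullet}^{-1}T_{w_0}^{-1}$, where $\xi$ acts on weight spaces by units of $\cA$, and $\mathfrak X$ lies in a completion of $U^+$ and has constant term $1$.
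\item The $K$-matrix is defined over $\cA$. At $q=1$ it becomes an element $g_0\in G$ with $\Ad(g_0)\sigma=\theta$.
\end{enumerate}
\end{prop}
\begin{proof}
Part i) is \cite[\S3]{Le}, and iii) is the main result of \cite{BK} and \cite{Ko20}, see also \cite[\S3]{DNTY19}.

Part ii) follows by induction on the weight from the existence of $\imath$divided powers in $\dot B$ with leading term $F_i^{(r)}$, \cite[\S5]{BW21}. Our parameters cause no difficulty. For $\tau i=i$ the value of $c_i$ can be adjusted by the torus. For $\tau i\neq i$ the two summands of $B_i$ commute up to $q_i^2$, so the usual divided powers of $B_i$ are integral for any $c_i$.

The inverse $K$-matrix sends $v_\lambda$ to a unit multiple of an extremal vector, so it preserves $\Delta(\lambda)$ by ii). Hence $\mathfrak X^{-1}$ preserves all Weyl modules over $\cA$. Its components are therefore integral, and so are those of $\mathfrak X$. For the value at $q=1$ see \cite[\S\S4--5]{DNTY23}.
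\end{proof}

Inverting $R$, $\mathsf t$ and $\eta$ simultaneously preserves \eqref{eq:braid}. We use this freedom to arrange that a meridian labelled $V$ acts on $\Delta(\lambda)$ by the scalar $\ch V(q^{2(\lambda+\rho)})$.

\begin{defi}
Let $\cM$ be the category of direct summands of restrictions of objects of $\cT$ to $\dot B$. It is a right module category over $\cT$. A morphism $f\in\Hom_\cM(T,T')$ between restricted tilting modules is \emph{negligible} if $\Tr_q(f'f)=0$ for all $f'\in\Hom_\cM(T',T)$. This notion extends to direct summands.
\end{defi}

\subsection{The main theorems}
Choose a maximal torus and a Borel subgroup of $K$. Let $P_K$ be the weight lattice and $E=P_K\otimes\mathbb R$, with the form induced from $\fg$. We write $\sW_K$, $\rho_K$ and $L_\nu$ for the Weyl group, the Weyl vector and the simple modules of $K$. For a $U$-module $V$ and $\mu\in P_K$, let $\dim V[\mu]$ be the multiplicity of $\mu$ in the restriction of the character of $V$. Let $\Phi_\fk$ and $\Phi_\fp$ be the sets of nonzero weights of $\fk$ and $\fp$, and put
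\begin{equation}\label{eq:D}
\begin{gathered}
\Pi(x)=\prod_{\alpha\in\Phi_\fk^+}\bigl(q^{(x,\alpha)}-q^{-(x,\alpha)}\bigr)\prod_{\alpha\in\Phi_\fp/\pm}\bigl(q^{(x,\alpha)}+q^{-(x,\alpha)}\bigr),\\
\delta_\nu=\Pi(\nu+\rho_K)/\Pi(\rho_K).
\end{gathered}
\end{equation}
The letter $\beta$ always denotes a highest weight of $\fp$. There are two of them, of equal length, in the Hermitian case, and one otherwise. The number
\[
m=(\beta,\beta)/d
\]
equals $1$ in types AII, BII, CII, DII, EIV, FII, and $2$ in all other types. (Types BII and DII are the spheres of dimension at least $4$.) The Casimir element of $\fk$ acts on $\fp$ by half of the Casimir element of $\fg$. This says $(\beta,\beta+2\rho_K)=dh^\vee$, or
\begin{equation}\label{eq:rho}
(\rho_K,\beta^\vee)=h^\vee/m-1.
\end{equation}
At $q=\zeta$, let $\widehat\sW$ be the group generated by the reflections in the hyperplanes of $E$ on which $\Pi$ vanishes. Its fundamental alcove is the part of the dominant chamber of $K$ where $(x,\beta)<\ell/2$ for all $\beta$. If $m$ divides $k$, then by \eqref{eq:rho} the points of $\rho_K+P_K$ in this alcove are the $\nu+\rho_K$ with $\nu$ in
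\[
\sA_k=\{\nu\in P_K^+\mid(\nu,\beta^\vee)\leq k/m\text{ for all }\beta\}.
\]

\begin{theo}[Schur--Weyl duality]\label{thm:SW}
Assume that $m$ divides $k$. Then the morphisms in $\cM$ between restricted tilting modules are generated by the morphisms of $\cT$ and the maps $\eta_{\one,W}\otimes1_V$ for $V,W\in\cT$. Moreover, $\dim\Hom_\cM(T,T')$ is the dimension of the space of $K$-linear maps between the $G$-modules with the characters of $T$ and $T'$.
\end{theo}

For a $\cC$-module category $\cN$, the functor $-\otimes V$ is a module functor in two ways, using $R$ or $R^{-1}$. This defines monoidal functors $\alpha^\pm$ from $\cC$ to the module endofunctors of $\cN$. A $\sigma$-braiding is the same as a monoidal isomorphism $\alpha^+\sigma\cong\alpha^-$. By \cite[Theorem 1.1]{ENO}, see also \cite{DN}, there is a unique semisimple module category $\cC_\sigma$ which has a $\sigma$-braiding and for which $\alpha^\pm$ are equivalences. It is indecomposable, and $\cC_{\id}=\cC$.

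\begin{theo}[Fusion]\label{thm:fusion}
Assume that $m$ divides $k$, and let $q=\zeta$.
\begin{enumerate}
\item There is a full and essentially surjective module functor $\mathcal F\colon\cM\to\cC_\sigma$ which preserves $\eta$. Its kernel consists of the negligible morphisms.
\item The simple objects $\overline X_\nu$ of $\cC_\sigma$ are indexed by $\nu\in\sA_k$, with $\mathcal F(\one)=\overline X_0$. An idempotent which lifts $\overline X_\nu$ has quantum trace $\delta_\nu>0$.
\item For $V\in\cT$ we have
\begin{equation}\label{eq:KW}
[\overline X_\nu\otimes V:\overline X_{\nu'}]=\sum_{w\in\widehat\sW}\sgn(w)\dim V[w(\nu'+\rho_K)-(\nu+\rho_K)].
\end{equation}
\item The internal endomorphism algebra of $\overline X_0$ is $\bigoplus_{\lambda\in\Gamma\cap P_k}V_\lambda$.
\end{enumerate}
If $m$ does not divide $k$, then some negligible tilting module is not negligible in $\cM$.
\end{theo}

Both theorems are proved in Section~\ref{sec:proofs}.

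\section{String calculus for loops}\label{sec:loops}

Let $\cN$ be a $\sigma$-braided module category over $\cT$, or over the $U$-modules at generic $q$. We draw an object $X\in\cN$ as a wall on the left, and $\eta_{X,W}$ as a coupon which joins the wall to the adjacent strand. This coupon replaces the dot of \cite{SW}. Closing a strand $V$ on the right is denoted $\ptr_V$.

\begin{defi}
For $g\colon V\to\sigma W\otimes W^*$ we define the \emph{loop}
\[
\lp g_X=(1\otimes\mathrm{ev})(\eta_{X,W}\otimes1)(1\otimes g)\colon X\otimes V\to X.
\]
The loops with trivial $V$ are called \emph{closed}. They are the morphisms
\[
z(\phi)_X=\ptr_W\bigl(\eta_{X,W}\,(1\otimes\phi\,\mathsf t_W^{-1})\bigr),\qquad\text{where }\phi\colon W\to\sigma W.
\]
For $\sigma$-invariant $\lambda$, let $\sigma_\lambda\colon\Delta(\lambda)\to\sigma\Delta(\lambda)$ be the isomorphism fixing $v_\lambda$.
\end{defi}

Loops are a diagrammatic form of the map out of the reflection equation algebra, see \cite{KS}, \cite{BBJ}, \cite{DCM}. Sums of loops, and composites of loops with morphisms $1\otimes f$, are clearly loops.

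\begin{lemm}[Loop relations]\label{lem:loops}
The following hold.
\begin{enumerate}
\item We have $\lp{g'}_X(\lp g_X\otimes1)=\lp{g*g'}_X$ for a morphism $g*g'$ which depends neither on $\cN$ nor on $X$.
\item $z(\phi\otimes\phi')_X=z(\phi)_X\,z(\phi')_X$.
\item $\ptr_V z(\sigma_\lambda)_{X\otimes V}=\ch V(q^{2(\lambda+\rho)})\,z(\sigma_\lambda)_X$ whenever $\Delta(\lambda)$ is simple.
\end{enumerate}
\end{lemm}
\begin{proof}
By \eqref{eq:braid} we have
\[
(\eta_{X,W'}\otimes1)(1\otimes R_{W,\sigma W'})(\eta_{X,W}\otimes1)=(1\otimes R_{W',W}^{-1})\,\eta_{X,W\otimes W'}.
\]
For i), pull the cap of the first loop across the strand $\sigma W'$ and apply this identity. The crossings left above the new coupon slide around the cap and become part of $g*g'$.

For ii), put $\tilde\eta=\eta\,\mathsf t^{-1}$. The identity becomes
\[
\tilde\eta_{X,W\otimes W'}=(1\otimes R_{W,W'}^{-1})(\tilde\eta_{X,W'}\otimes1)(1\otimes R_{W,\sigma W'})(\tilde\eta_{X,W}\otimes1).
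\]
Here $W$ passes $W'$ on the same side at both crossings. After closing $W'$ we can therefore slide $W$ off the resulting loop.

In iii), the first equation of \eqref{eq:braid} shows that the closed strand $V$ passes the loop once above and once below. It shrinks to a meridian.
\end{proof}

\subsection{Twisted characters}
Let $\sW$ be the group of $\sigma$-fixed elements of the Weyl group. It is a reflection group on $P^\sigma\otimes\mathbb R$, with sign character $\sgn$. Put
\[
S=\Hom(P^\sigma,\C^\times),\quad Z=\C[S]^\sW,\quad J=\sum_{w\in\sW}\sgn(w)w,\quad D=J(e^\rho),
\]
and $\chi(y)=J(e^y)/D\in Z$ for $y\in P^\sigma$. The \emph{twisted character} of $\phi\colon W\to\sigma W$ is $\ch\phi=\sum_{\mu\in P^\sigma}\Tr(\phi|W_\mu)e^\mu$. We recall three facts from \cite{Ja}, \cite{Wd}.

First, $S$ is a maximal torus of a simply connected group with Weyl group $\sW$ and Weyl denominator $D$, and $\ch\sigma_\lambda=\chi(\lambda+\rho)$. (The traces are integers, so they do not depend on $q$.) We call $s\in S$ \emph{regular} if $D(s)\neq0$. Equivalently, its stabiliser in $\sW$ is trivial.

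Second, the semisimple element $g_0\sigma$ is conjugate to $\mathsf s\sigma$ for some $\mathsf s\in H^\sigma$. We use this to identify a maximal torus of $K$ with $H^\sigma$. Then $E=P^\sigma\otimes\mathbb R$, and $P_K$ is the orthogonal projection of $P$ to $E$. For $x\in E$ we define points $q^{2x}$ and $[x]$ of $S$ by
\[
e^\lambda(q^{2x})=q^{2(x,\lambda)},\qquad [x]=\mathsf s\,q^{2x}.
\]

Third, $D(s)^2$ is a constant multiple of the determinant of $1-\Ad(s\sigma)$ on $\fg/\operatorname{Lie}H$. Hence $D[x]$ is a nonzero constant times $\Pi(x)$. It follows that the stabiliser of $\mathsf s$ in $\sW$ is $\sW_K$. It also follows that at $q=\zeta$ the points $[x]$ and $[x']$ are $\sW$-conjugate exactly if $x'\in\widehat\sW x$.

For $f=\sum f_\mu e^\mu\in\Z[P_K]^\sW$ we define an operator on $Z$ by
\[
(M_fc)(s)=D(s)^{-1}\sum_\mu f_\mu\,(Dc)(sq^{2\mu}).
\]
We write $M_V$ if $f_\mu=\dim V[\mu]$. By unitriangularity, every $f$ is an integral combination of such restricted characters. Directly from the definition,
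\begin{equation}\label{eq:M}
M_V\,\chi(y)=\ch V(q^{2y})\,\chi(y).
\end{equation}
This is the scalar of Lemma~\ref{lem:loops}\,iii).

We will repeatedly use the estimate which underlies the translation principle, compare \cite{BG}.

\begin{lemm}\label{lem:dist}
Let $x,y$ lie in the closed fundamental chamber of a finite or affine reflection group, with $y$ in the interior. Let $u\leq w$ in the Bruhat order.
\begin{enumerate}
\item The vector $uy-x$ lies in the convex hull of the images of $wy-x$ under the linear parts of the group.
\item If $x$ is interior and $u<w$, then $|uy-x|<|wy-x|$.
\item If $x$ lies on exactly one wall, with reflection $s$, then $y$ and $sy$ are the only points of the orbit of $y$ closest to $x$.
\end{enumerate}
\end{lemm}
\begin{proof}
For i) and ii) we may assume that $w=ru$ for a reflection $r$. The hyperplane of $r$ does not separate $x$ from $uy$. Hence $uy-x$ lies on the segment from $ruy-x$ to its mirror image $uy-rx$. It lies in the interior of this segment if $x$ is off the hyperplane. For iii), every $w\notin\{1,s\}$ lies above a simple reflection which does not fix $x$.
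\end{proof}

\section{Fusion rules and closed loops for generic \texorpdfstring{$q$}{q}}\label{sec:generic}

In this section $q=e^h$, and $\F$ is the field of Puiseux series in $h$. Let $\cM_\F$ be the category of direct summands of restrictions to $B$ of finite dimensional $U$-modules over $\F$.

Reduction modulo $h$ sends $B$-linear maps over $\C[[h]]$ to $K$-linear maps. By Proposition~\ref{prop:known}\,i) and duality the ranks agree, so every $K$-linear map lifts. Lifting matrix units shows that $\cM_\F$ is semisimple. Its simple objects reduce bijectively to the simple $K$-modules, with the same fusion rules. By Lemma~\ref{lem:loops}\,ii), the assignment $\chi(\lambda+\rho)\mapsto z(\sigma_\lambda)$ is an action of $Z$ on $\cM_\F$ by natural endomorphisms.

\begin{theo}[Values of closed loops]\label{thm:generic}
The simple objects of $\cM_\F$ can be labelled $X_\nu$, for $\nu\in P_K^+$, such that $X_0=\one$ and $c\in Z$ acts on $X_\nu$ by $c[\nu+\rho_K]$. We have $\dim X_\nu=\dim L_\nu$ and $[V:X_\nu]=[V:L_\nu]$. The projector onto the $X_\nu$-isotypic component of $V$ has quantum trace $[V:L_\nu]\,\delta_\nu$.
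\end{theo}
\begin{proof}
On a simple object $X$ the algebra $Z$ acts by a character with values in $\C[[h]]$. Modulo $h$ it is evaluation at $\mathsf s$, by Proposition~\ref{prop:known}\,iv). It is therefore evaluation at a point $[x_X]$, where $x_X\in E\otimes_{\mathbb R}\F$ and $hx_X$ has positive valuation. The vector $x_X$ is unique up to $\sW_K$.

For simple $X$ and $Y$, let the scalar $p(X,V,Y)$ be $\ptr_V$ of the projector onto the $Y$-isotypic component of $X\otimes V$. Lemma~\ref{lem:loops}\,iii) and \eqref{eq:M} give
\begin{equation}\label{eq:trace}
(M_Vc)[x_X]=\sum_Yp(X,V,Y)\,c[x_Y]\qquad(c\in Z).
\end{equation}
At $h=0$ we have $p(X,V,Y)=[X\otimes V:Y]\dim Y/\dim X$.

\emph{Claim 1: The points $[x_X]$ are regular, and up to conjugacy every regular point of $[x_\one+P_K]$ is one of them.}

Let $x=x_X$, let $\mu\in P_K$ be far from all reflecting hyperplanes of $\sW$, and let $f=\sum_{u\in\sW}e^{u\mu}$. Suppose $w(x+u\mu)=x+\mu$ with $w\in\sW_K$ and $u\in\sW$. Then $\mu-wu\mu=wx-x$, which takes only finitely many values. This forces $wu=1$ and $wx=x$. In particular $[x+\mu]$ is regular.

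We can thus choose $c\in Z\otimes\F$ such that $(Dc)(sq^{2\mu})-D(s)$ vanishes to high order at $s=[x]$. We can also require that $c$ vanishes to high order at those of the finitely many points $[x+u\mu]$ and $[x_Y]$ in \eqref{eq:trace} which are not conjugate to $[x+\mu]$. In $(M_fc)[x]$, each $u\in\sW_K$ which fixes $x$ then contributes $1$, and all other $u$ contribute $0$. So $(M_fc)[x]\neq0$. By \eqref{eq:trace}, some $[x_Y]$ is conjugate to $[x+\mu]$, and $c[x+\mu]=D[x]/D[x+\mu]$ is nonzero. Hence $[x]$ is regular.

Comparing coefficients in \eqref{eq:trace} now gives, for regular $[y]$,
\begin{equation}\label{eq:mass}
\begin{gathered}
\sum_{Y:\;x_Y\in\sW_Ky}p(X,V,Y)=n(x_X,V,y)\frac{D[y]}{D[x_X]},\\
n(x,V,y)=\sum_{w\in\sW_K}\sgn(w)\dim V[wy-x].
\end{gathered}
\end{equation}
If some $Y$ in the first sum occurs in $X\otimes V$, then this sum is positive at $h=0$. Thus all $x_Y$ lie in $\Omega=\sW_K(x_\one+P_K)$, and $D[x_Y]/D[x_\one]$ has a finite nonzero value at $h=0$.

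Finally, let $y\in x_\one+P_K$ with $[y]$ regular. For $\mu$ far from the hyperplanes, $y+\mu$ is some $x_X$ by the above. The coefficient $n(y+\mu,f,y)$ for the orbit sum $f$ of $-\mu$ equals $1$. So $y$ occurs as well, by \eqref{eq:mass}.

\emph{Claim 2: We have $\Omega=x_\one+P_K$, and distinct simple objects have distinct characters.}

Let $\mathcal S$ be the space of $\sW_K$-antiinvariants in $\bigoplus_{y\in\Omega}\C e^y$. It has rank $|\Omega/P_K|$ over the representation ring $\C[P_K]^{\sW_K}$ of $K$. By \eqref{eq:mass} at $h=0$, the map
\[
\C[P_K]^{\sW_K}\to\mathcal S,\qquad Y\mapsto\dim Y\cdot\frac{D[x_\one]}{D[x_Y]}\bigg|_{h=0}\;\sum_{w\in\sW_K}\sgn(w)e^{wx_Y}
\]
is linear over $\C[P_K]^\sW$. It is surjective by Claim 1. Its source is finitely generated and torsion free over $\C[P_K]^\sW$. Comparing ranks gives $|\Omega/P_K|=1$ and shows that the map is injective.

\emph{Claim 3: We can take $x_\one=\rho_K+x'$ with $x'$ orthogonal to $\Phi_\fk$.}

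Write $x_\one=\gamma+x'$ with $\gamma$ in the span of $\Phi_\fk$ and $x'$ orthogonal to it. By Claim 2 we have $(\gamma,\alpha^\vee)\alpha\in P_K$ for $\alpha\in\Phi_\fk$, so $(\gamma,\alpha^\vee)\in\frac12\Z$. By Claim 1 we may assume that $\gamma$ is strictly dominant. Claim 2 and \eqref{eq:mass} with $X=Y=\one$ show that
\[
n(\gamma,V,\gamma)=[V:L_0]=n(\rho_K,V,\rho_K)\quad\text{for all }V.
\]
Hence the lengths $|w\gamma-\gamma|$, counted with the signs of $w\in\sW_K$, agree with the lengths $|w\rho_K-\rho_K|$.

By Lemma~\ref{lem:dist}\,ii) the smallest nonzero length comes from simple reflections only, so it does not cancel. Thus $(\gamma,\alpha^\vee)|\alpha|$ is at least the length of a shortest root of $\fk$, for each simple root $\alpha$. Root lengths in $\fk$ differ by a factor of at most $\sqrt3$, so $(\gamma,\alpha^\vee)\neq\frac12$. Therefore $\gamma-\rho_K$ is dominant. The largest length comes from the longest element $w_K$ only. This gives $|\gamma-w_K\gamma|=|2\rho_K|$, and hence $\gamma=\rho_K$.

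Now let $X_\nu$ be the simple object with character $[x_\one+\nu]$. Then \eqref{eq:mass} reads
\[
p(X_\nu,V,X_{\nu'})=[L_\nu\otimes V:L_{\nu'}]\,\frac{\Pi(x_\one+\nu')}{\Pi(x_\one+\nu)}.
\]
Multiplying by the same identity for $(\nu',V^*,\nu)$ and setting $h=0$ shows that the multiplicities are as claimed. The identity itself then gives $\dim X_\nu=\dim L_\nu$. It remains to prove the following.

\emph{Claim 4: We have $x'=0$.}

This is clear unless the pair is Hermitian. In that case the characters of $K$ are the multiples of one weight $\varpi$. There is a Hopf automorphism $\psi$ of $U$ which preserves $B$, fixes $K_{2\rho}$ and acts by $-1$ on the centre $\mathfrak z$ of $\fk$.

Indeed, in tube type there is a node $i$ with $\theta\alpha_i=-\alpha_i$ and $\alpha_i\in\Lambda$. Let $\psi$ change the signs of $E_i$ and $F_i$. Classically this is conjugation by an element of $H$ which is nontrivial on $\Lambda$. That element lies outside $K$, which is the centraliser of $\mathfrak z$. In non-tube type let $\psi$ be $\tau$, composed with sign changes if $c_i=-c_{\tau i}$. It does not fix the conjugacy class of the minuscule coweight which spans $\mathfrak z$.

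Let $V$ be the simple module with extremal weight $\varpi$. It contains $X_\varpi$ once. The twist of $X_\varpi$ by $\psi$ is one dimensional and differs from $X_\varpi$ and $X_0$. It occurs in a module whose weights have length at most $|\varpi|$, so it is $X_{-\varpi}$. Twisting preserves quantum traces, whence $\Pi(x_\one+\varpi)=\Pi(x_\one-\varpi)$.

Let $\alpha$ run through the $r$ weights of $\fp$ with $(\varpi,\alpha)>0$. The quantities $b=(\varpi,\alpha)$ and $u=h(x',\alpha)$ do not depend on $\alpha$, and we obtain
\[
\sum_\alpha\log\frac{\cosh\bigl(h(\rho_K,\alpha)+u+hb\bigr)}{\cosh\bigl(h(\rho_K,\alpha)+u-hb\bigr)}=0.
\]
The numbers $(\rho_K,\alpha)$ are symmetric about $0$. As a power series in $h$ and $u$, the left hand side is therefore odd in $u$ and divisible by $h$. Its leading term is $2brhu$. So it is $hu$ times a unit, and $u=0$.
\end{proof}

\begin{koro}\label{cor:value}
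At $q=\zeta$ we have $z(\phi)_\one=(\ch\phi)[\rho_K]$ for all $T\in\cT$ and $\phi\colon T\to\sigma T$.
\end{koro}
\begin{proof}
For $\sigma_\lambda$ this is an identity in $\cA$, which holds by Theorem~\ref{thm:generic}. Filter $T$ by the submodules generated by the weight spaces with $(\mu,\rho)\geq r$. This filtration is preserved by $\phi$ and $\eta$, and its subquotients are direct sums of Weyl modules. Both sides are additive along it.
\end{proof}

\section{The twisted fusion ideal}\label{sec:ideal}

From now on $q=\zeta$. Let $N\subset Z$ be the span of the twisted characters $\ch\phi$ of all $\phi\colon T\to\sigma T$ with $T$ negligible. A non-invertible morphism $T(\lambda)\to\sigma T(\lambda)$ is a nilpotent linear map, so its twisted character is zero. For $\sigma$-invariant $\lambda$, an isomorphism fixing $v_\lambda$ has twisted character $\chi(\lambda+\rho)$ plus terms with smaller linked weights. These twisted characters form a basis of $Z$, and those with $\lambda\notin P_k$ form a basis of $N$. In particular $N$ is an ideal, and closed loops define an action of $Z/N$ on $\cC_\sigma$.

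Put $\varepsilon=-1$ if $\sigma\neq\id$ and $\fg$ is of type $A_{2n}$, and $\varepsilon=1$ otherwise. This is the sign by which $\sigma$ acts on the root spaces $\fg_\alpha$ with $\alpha\in\sW\alpha_0$.

\begin{prop}\label{prop:ideal}
The ideal $N$ is the vanishing ideal of the regular points of
\[
O=\{s\in S\mid e^{\kappa\alpha}(s)=\varepsilon^\kappa\text{ for all }\alpha\in\sW\alpha_0\}.
\]
\end{prop}
\begin{proof}
The $\sigma$-fixed part of the linkage group is $\sW_\ell=\sW\ltimes L$, where $L=\ell(Q^\vee)^\sigma$. It is an affine reflection group on $E$, generated by $\sW$ and the reflection $s_0$ in the hyperplane $(y,\alpha_0^\vee)=\kappa$. In particular the $\kappa\alpha$ with $\alpha\in\sW\alpha_0$ generate $L$.

For $y\in P^\sigma$ in the closed fundamental alcove, let $Z_y$ be the span of $\chi(\sW_\ell y)$. By linkage, $N$ is homogeneous for the decomposition $Z=\bigoplus Z_y$. It contains $Z_y$ if $y$ is on the boundary. For interior $y$ there are unique scalars $a_y(w)$ such that
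\[
\chi(wy)\equiv a_y(w)\chi(y)\pmod N .
\]

Suppose that $y'\in P^\sigma$ lies on the wall of a simple reflection $s$ and on no other wall. Multiply $\chi(wy')\in N$ by the $\sW$-orbit sum of $y-y'$ and project to $Z_y$. By Lemma~\ref{lem:dist}\,iii) the result is $\chi(wy)+\chi(wsy)$. Hence $a_y(ws)=-a_y(w)$.

For $s\in\sW$, such a $y'$ is obtained from $\rho$ by removing one $\sigma$-orbit of fundamental weights. For $s=s_0$ we need a $\sigma$-invariant dominant weight of level $k+1$. If $\varepsilon=1$, there are such weights of level $1$ or of both levels $2$ and $3$. If $\varepsilon=-1$, exactly the even levels occur. So $y'$ exists unless $\varepsilon^\kappa=-1$.

\emph{The case $\varepsilon^\kappa=-1$.} Here $\fg=\mathfrak{sl}_r$ with $r$ odd, $k$ is even, and the wall of $s_0$ contains no point of $P^\sigma$. Multiplying by orbit sums as above shows that $a=a_y$ does not depend on the interior point $y$. Take $y=\rho+\frac k2\alpha_0$, so that $s_0y=y+\alpha_0$. The simple reflections of $\sW$ move $y$ by at least $2>|\alpha_0|$. By Lemma~\ref{lem:dist}\,ii), $s_0y$ is thus the only point of $\sW_\ell y$ at distance $|\alpha_0|$ from $y$. Multiplying $\chi(wy)-a(w)\chi(y)$ by the orbit sum of $\alpha_0$ gives $a(ws_0)=a(w)a(s_0)$.

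We claim that $a(s_0)=1$. Put $b=\frac k2+1$ and $\lambda=b\alpha_0$. The module $T(\lambda)$ has the two Weyl factors $\Delta(\lambda)$ and $\Delta(\lambda-\alpha_0)$. Its socle $V_{\lambda-\alpha_0}$ is the radical of $\Delta(\lambda)$, and the quotient by the socle is the dual Weyl module. We must show that $\sigma_\lambda$ acts by $-1$ on the highest weight vector of this radical. For $1\leq j<r$ put
\[
u_j=(F_{j-1}\cdots F_1)(F_{j+1}\cdots F_{r-1})v_\lambda .
\]
The $F_ju_j$ form a basis of the weight space $\lambda-\alpha_0$, and $\sigma_\lambda$ exchanges $j$ with $r-j$. We have $E_iF_ju_j=0$ for $|i-j|>1$. With quantum integers $[\,\cdot\,]_q$, the remaining values are
\[
\begin{aligned}
E_iF_iu_i&=[2]_q\,u_i,&E_iF_{i\pm1}u_{i\pm1}&=u_i&&\text{for }1<i<r-1,\\
E_iF_iu_i&=[b+1]_q\,u_i,&E_iF_{i\pm1}u_{i\pm1}&=[b]_q\,u_i&&\text{for }i\in\{1,r-1\}.
\end{aligned}
\]
Hence $u=\sum_j(-1)^j[b+j-1]_qF_ju_j$ is killed by $E_i$ for $i<r-1$. Since $\kappa=2b+r-2$, $[\kappa-j]_q=[j]_q$ and $r$ is odd, we have $\sigma_\lambda u=-u$. So $E_{r-1}u=0$ as well. The twisted character of $T(\lambda)$ is therefore $\chi(s_0y)-\chi(y)$, which proves the claim.

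In all cases $a=a_y$ is now a character of $\sW_\ell$. It equals $\sgn$ on $\sW$ and $\varepsilon^\kappa$ on the translations $\kappa\alpha$. For $s\in O$ we get $J(e^{wy})(s)=a(w)J(e^y)(s)$ for all $y\in P^\sigma$. Every boundary point $y$ is fixed by a reflection on which $a$ is $-1$. Hence $N$ vanishes at the regular points of $O$.

Conversely, the weights $wy$ with $w\in\sW$ and $y$ interior are distinct modulo $L$. The $J(e^y)$ are thus linearly independent on $O$, and they vanish at its non-regular points. So no nonzero element of $Z/N$ vanishes at all regular points of $O$.
\end{proof}

\begin{koro}\label{cor:level}
The ideal $N$ vanishes at $[\rho_K]$ if and only if $m$ divides $k$. In this case the characters of $Z/N$ are given by the pairwise non-conjugate points $[\nu+\rho_K]$, $\nu\in\sA_k$.
\end{koro}
\begin{proof}
Let $\alpha\in\sW\alpha_0$. Then
\[
e^{\kappa\alpha}[\rho_K]=\alpha(\mathsf s)^\kappa\exp\bigl(2\pi i(\rho_K,\alpha^\vee)\bigr),
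\]
and $\mathsf s\sigma$ acts on $\fg_\alpha$ by $\varepsilon\alpha(\mathsf s)$. If $\alpha\in\Phi_\fk$, the value is $\varepsilon^\kappa$. Some such $\alpha$ lies in $\Phi_\fp$ exactly if $m=2$. It is then $\sW_K$-conjugate to some $\beta$, and by \eqref{eq:rho} the value is $(-\varepsilon)^\kappa(-1)^{h^\vee}=(-1)^k\varepsilon^\kappa$. So $[\rho_K]\in O$ exactly if $m$ divides $k$.

The annihilator of $q^{2P_K}$ in $P^\sigma$ is $L$. Hence $O=[\rho_K+P_K]$ in this case. Its regular points are represented by $\sA_k$, which contains $0$.
\end{proof}

\section{Comparison of the two module categories}\label{sec:proofs}

We first describe $\cC_\sigma$ by loops.

\begin{lemm}\label{lem:full}
For $V\in\cC$, the loops define an isomorphism
\[
\bigoplus_{\lambda\in P_k}\Hom_\cC(V,\sigma V_\lambda\otimes V_\lambda^*)\;\cong\bigoplus_{X\text{ simple}}\Hom_{\cC_\sigma}(X\otimes V,X).
\]
\end{lemm}
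\begin{proof}
The right hand side is the space of natural transformations $-\otimes V\to\id$. It is represented by the object $A=\bigoplus_X\underline{\End}(X)$. This object lifts to the Drinfeld centre of $\cC$, where it is the full centre of $\cC_\sigma$, \cite{Da}, \cite{Sh}. For $Y$ in the centre, a map $Y\to A$ is central exactly if the corresponding transformation $-\otimes Y\to\id$ is one of module functors.

Since $\cC$ is modular, the simple objects of the centre are the $Y=V_\mu\otimes V_\lambda^*$, with opposite half-braidings on the two factors, \cite{Mu}. By adjunction, central maps $Y\to A$ correspond to module transformations $\alpha^+(V_\mu)\to\alpha^-(V_\lambda)$. As $\alpha^+$ is an equivalence, these are the multiples of $\eta$ if $V_\mu=\sigma V_\lambda$, and there are no nonzero ones for other $\mu$. Thus $A\cong\bigoplus_\lambda\sigma V_\lambda\otimes V_\lambda^*$, and the inclusions of the summands are the loops $\lp\id$.
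\end{proof}

Assume now that $m$ divides $k$. For trivial $V$, the lemma identifies $Z/N$ with the algebra of functions on the simple objects of $\cC_\sigma$. By Corollary~\ref{cor:level} we can label these objects $\overline X_\nu$, for $\nu\in\sA_k$, such that $c$ acts on $\overline X_\nu$ by $c[\nu+\rho_K]$.

Since $\cC$ has positive dimensions, $\cC_\sigma$ carries a module trace, \cite{Sch}. This is a nondegenerate trace which is compatible with $\ptr$ and gives positive dimensions to all simple objects. We normalise it such that $\overline X_0$ has dimension $1$.

\begin{prop}\label{prop:rules}
The fusion rules of $\cC_\sigma$ are given by \eqref{eq:KW}, and $\overline X_\nu$ has dimension $\delta_\nu$. For $\lambda\in P_k$, the multiplicity $[\overline X_0\otimes V_\lambda:\overline X_0]$ is $1$ if $\lambda\in\Gamma$, and $0$ otherwise.
\end{prop}
\begin{proof}
Let $n_1$ and $n_2$ be the two sides of \eqref{eq:KW}, and let $\delta'_\nu$ be the dimension of $\overline X_\nu$. The operators $M_V$ act by scalars on each $Z_y$, so they preserve $N$. Hence the trace formula \eqref{eq:trace} holds in $\cC_\sigma$ as well, and it gives
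\[
n_1\,\delta'_{\nu'}/\delta'_\nu=n_2\,\delta_{\nu'}/\delta_\nu .
\]
All $\delta_\nu$ are positive, since $\Pi$ has no zero on the alcove. Thus $n_2\geq0$. Multiplying by the same identity for $(\nu',V^*,\nu)$ gives $n_1=n_2$. As $\cC_\sigma$ is indecomposable, it follows that $\delta'_\nu=\delta_\nu$.

Now take $\nu=\nu'=0$ and $V=V_\lambda$ in \eqref{eq:KW}. The terms with $w\in\sW_K$ add up to the classical multiplicity $[V_\lambda:L_0]$. Any other $w$ lies above the reflection $s_\beta$ in one of the walls $(x,\beta)=\ell/2$. Suppose that $w\rho_K-\rho_K$ is a weight of $V_\lambda$. By Lemma~\ref{lem:dist}\,i) and \eqref{eq:rho}, the convex hull of the weights then contains
\[
s_\beta\rho_K-\rho_K=(k/m+1)\beta .
\]
The scalar product of this vector with $\beta$ is $d(k+m)$. But $\beta$ is the average of a $\sigma$-orbit of roots, so every weight $\mu$ satisfies $(\mu,\beta)\leq(\lambda,\alpha_0)\leq dk$. Hence only $\sW_K$ contributes.
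\end{proof}

The next lemma transports information from $\cC_\sigma$ to the coideal.

\begin{lemm}\label{lem:transfer}
Let $g\colon V\to\sigma W\otimes W^*$ be a morphism in $\cT$. If $\lp g_{\overline X_0}\neq0$ in $\cC_\sigma$, then $\lp g_\one\neq0$ in $\cM$.
\end{lemm}
\begin{proof}
By semisimplicity, $\lp g_{\overline X_0}$ has a section. By duality, the section corresponds to a morphism $\overline X_0\otimes V^*\to\overline X_0$, which is a loop $\lp{g'}$ by Lemma~\ref{lem:full}. So
\[
\lp{g'}_X(\lp g_X\otimes1)(1\otimes\mathrm{coev})
\]
is nonzero for $X=\overline X_0$. By Lemma~\ref{lem:loops}\,i) this is a closed loop $z(\phi)_X$, with $\phi$ independent of the module category. By Corollary~\ref{cor:value}, it has the same value $(\ch\phi)[\rho_K]$ for $X=\one$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SW}]
Call $\mu\in P^+$ \emph{visible} if there are a map $\Delta(\mu)\to T$ to a tilting module and a loop $T\to\one$ whose composite is nonzero. By Proposition~\ref{prop:known}\,ii), the composite is then nonzero on $v_\mu$. Sums of visible weights are visible, by Lemma~\ref{lem:loops}\,i) and the map $\Delta(\mu+\mu')\to\Delta(\mu)\otimes\Delta(\mu')$. We show that the generators \eqref{eq:gens} of $\Gamma$ are visible.

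\emph{Case 1: $\mu=\omega_i+\omega_{\tau i}$.} Here we use the leading term of the $K$-matrix, as in \cite{DCM}. Let $\sigma W=T(\omega_i)$. Then $W$ has lowest weight $-\omega_{\tau i}=\theta\omega_i$. By Proposition~\ref{prop:known}\,iii), the image under $\eta$ of the highest weight vector has a nonzero component in this weight. So $\lp\id_\one$ is nonzero on the vector of highest weight $\mu$ in $\sigma W\otimes W^*$.

\emph{Case 2: $\mu\in\Gamma\cap P_k$.} By Proposition~\ref{prop:rules} and Lemma~\ref{lem:full}, some loop on $V_\mu=\Delta(\mu)$ is nonzero at $\overline X_0$. By Lemma~\ref{lem:transfer} it is nonzero at $\one$.

By the list of Satake diagrams, generators of the second kind in \eqref{eq:gens} occur in the following types, with the following levels.
\[
\begin{array}{l|c|c}
\text{type}&m&\text{levels}\\\hline
\text{AII, BII, CII, DII, EIV, FII}&1&1\\
\text{BI, DI, DIII, EIII, EVII}&2&\leq2\\
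\text{EVI}&2&2\text{ for }\omega_6,\ \ 4\text{ for }\omega_4\\
\text{EIX}&2&2\text{ for }\omega_1,\ \ 4\text{ for }\omega_6
\end{array}
\]
As $k\geq m$, only the two weights of level $4$ remain, and only for $k=2$.

\emph{Case 3: $k=2$, and $\mu=\omega_4$ in type EVI or $\mu=\omega_6$ in type EIX.} Put $(i,r)=(6,3)$, respectively $(i,r)=(1,5)$. Let $f\colon V_{\omega_i}\to\one$ be a loop which is nonzero on $v=v_{\omega_i}$, as in Case 2. The node $i$ and the adjacent black components form a diagram of type $D_r$. Under the corresponding subalgebra, $v$ generates the vector representation. For the black nodes this representation is the sum of $\C v$, a nontrivial simple module with lowest weight vector $v''$, and $\C v'$, where $v'=F_iv''$.

The functional $f$ vanishes on the middle summand. The vector $T_{w_\bullet}(E_i)v''$ is a nonzero multiple of $v$, so $f(B_iv'')=0$ implies $f(v')\neq0$. The $D_r$-invariant vector in the tensor square of the vector representation has the form
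\[
u=v\otimes v'+q^{\pm(2r-2)}\,v'\otimes v+(\text{terms from the middle summand}).
\]
It is a highest weight vector of weight $\mu$ in $V_{\omega_i}\otimes V_{\omega_i}$. Since $\ell=20$, respectively $\ell=32$, we get $(f\otimes f)(u)=(1+q^{\pm(2r-2)})f(v)f(v')\neq0$. So $\mu$ is visible.

Thus all of $\Gamma$ is visible. Let $T\in\cT$ have a filtration $0=T_0\subset T_1\subset\cdots$ with $T_j/T_{j-1}=\Delta(\mu_j)$. A $\dot B$-linear map $\Delta(\mu_j)\to\one$ is determined by its value on the highest weight vector. It preserves the $P/\Lambda$-grading, so it is zero unless $\mu_j\in\Gamma$.

If $\mu_j\in\Gamma$, choose a map $\Delta(\mu_j)\to T'$ and a loop on $T'$ with nonzero composite. The map extends to $T/T_{j-1}$, because $T/T_j$ has a Weyl filtration and $T'$ is tilting. We obtain a loop on $T$ which is zero on $T_{j-1}$ and nonzero on $T_j$. By induction on $j$, these loops form a basis of $\Hom_\cM(T,\one)$. Its cardinality is $\sum_{\mu\in\Gamma}(T:\Delta(\mu))$, which is the classical dimension. The theorem follows from the duality $\Hom_\cM(T,T')\cong\Hom_\cM(T\otimes T'^*,\one)$.
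\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fusion}]
We have just seen that every morphism $T\to\one$ in $\cM$ is a loop. By Lemma~\ref{lem:transfer}, the assignment $\lp g_\one\mapsto\lp g_{\overline X_0}$ is a well-defined linear map
\[
\Hom_\cM(T,\one)\to\Hom_{\cC_\sigma}(\overline X_0\otimes T,\overline X_0).
\]
It is surjective by Lemma~\ref{lem:full}. We extend it to all morphism spaces by duality and put $\mathcal F(T)=\overline X_0\otimes T$. Under duality, composition and the action of $\cT$ are expressed by morphisms of $\cT$ and the product of Lemma~\ref{lem:loops}\,i). Hence $\mathcal F$ is a full module functor. It preserves $\eta$, since $\eta_{\one,W}$ corresponds to $\lp\id$. It extends to direct summands. It is essentially surjective, because $\cC_\sigma$ is indecomposable and idempotents lift along surjections of finite dimensional algebras.

For $f\in\End_\cM(T)$, the scalar $\Tr_q(f)=\ptr_T(f)$ is the module trace of $\mathcal F(f)$. As the module trace is nondegenerate and $\mathcal F$ is full, the kernel of $\mathcal F$ consists of the negligible morphisms. This proves i). Parts ii), iii) and iv) follow from Proposition~\ref{prop:rules}.

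Finally, assume that $m$ does not divide $k$. By Corollaries~\ref{cor:value} and~\ref{cor:level} there is a negligible $T\in\cT$ and a morphism $\phi\colon T\to\sigma T$ with $z(\phi)_\one\neq0$. This scalar is the quantum trace of an element of $\End_\cM(T)$. So $T$ is not negligible in $\cM$.
\end{proof}

\begin{rema}
The set $\sA_k$ also indexes the integrable highest weight modules of level $k$ for the affine Lie algebra twisted by $\theta$, and \eqref{eq:KW} is the formula of \cite{GG}, \cite{QRS}. By \cite{McR}, these twisted modules form the invertible module category attached to $\theta$ over the untwisted ones. Any braided equivalence of the untwisted category with $\cC$ which commutes with $\sigma$ therefore identifies them with the quotient of $\cM$. For inner $\theta$ this condition is empty. For outer $\theta$ we have not checked it for the equivalence of \cite{Fi}, and none of our results depends on it.
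\end{rema}

\section{Application: projectors, networks and subfactors}\label{sec:appl}

The simple objects of the quotient are given by Jones--Wenzl projectors, as for the Temperley--Lieb category.

\begin{koro}[Jones--Wenzl projectors]
Assume that $m$ divides $k$. Let $\nu\in\sA_k$, and let $\lambda\in P^+$ be a weight whose projection to $E$ lies in $\sW\nu$. Then $\lambda\in P_k$, and for generic $q$ the module $V_\lambda$ contains $X_\nu$ exactly once. The projector onto $X_\nu$ has no pole at $q=\zeta$. Its specialisation has quantum trace $\delta_\nu>0$, and $\mathcal F$ sends its image to $\overline X_\nu$.
\end{koro}
\begin{proof}
Both $0$ and $\nu$ lie in the closed fundamental alcove for the value $dk$ in place of $\ell$. So $|(\nu,\alpha)|\leq dk$ for all roots $\alpha$, and $\lambda\in P_k$. The weight $\nu$ is extremal in $V_\lambda$, so $L_\nu$ occurs once. Every other constituent $L_{\nu'}$ satisfies $|\nu'|\leq|\nu|$. By Lemma~\ref{lem:dist}\,ii), $\nu'+\rho_K$ is then not in $\widehat\sW(\nu+\rho_K)$. Choose $c\in Z$ which separates $[\nu+\rho_K]$ from all these $[\nu'+\rho_K]$ at $q=\zeta$. By Theorem~\ref{thm:generic} the projector is
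\[
\prod_{\nu'}\frac{c-c[\nu'+\rho_K]}{c[\nu+\rho_K]-c[\nu'+\rho_K]},
\]
which is regular at $\zeta$. By the argument for Corollary~\ref{cor:value}, the element $c$ acts at $\zeta$ by a closed loop labelled with a tilting module. So $\mathcal F$ preserves its action, and the rest follows from Theorem~\ref{thm:fusion}.
\end{proof}

For inner involutions, the recoupling theory of the coideal reduces to the usual one.

\begin{koro}[Networks]\label{cor:inner}
Assume that $m$ divides $k$, and that $\theta$ is conjugate to $\Ad\exp(\pi i\omega_j^\vee)$, where $\alpha_j$ has coefficient $1$ or $2$ in $\alpha_0$. Put $V=V_{k\omega_j/m}$. Then $\Hom_\cM(T,T')$ modulo negligible morphisms is $\Hom_\cC(V\otimes T,V\otimes T')$. In particular, a closed network of $\dot B$-linear maps is evaluated in $\cC$ by replacing the wall with a strand labelled $V$.
\end{koro}
\begin{proof}
After multiplying the $K$-matrix by a central element of $G$, we may assume that $\mathsf s=\exp(\pi i\omega_j^\vee)=q^{2\kappa\omega_j/m}$. Choose the positive roots of $\fk$ such that they include the $\alpha_i$ with $i\neq j$, and such that $-\alpha_j$ is a highest weight of $\fp$. Then \eqref{eq:rho} gives $\rho_K=\rho-h^\vee\omega_j/m$. Hence $[\rho_K]=q^{2(k\omega_j/m+\rho)}$, so $\overline X_0=V$ in $\cC_{\id}=\cC$.
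\end{proof}

\begin{beis}
Let $\fg=\mathfrak{sl}_2$, so that $m=2$ and $\zeta=e^{\pi i/(k+2)}$. The objects $X_{\pm n}$ are the images of the two type $B_n$ projectors of \cite{SW}, and $\delta_{\pm n}=(q^n+q^{-n})/2$. Up to their sign convention for loops, $\delta_n+\delta_{-n}$ is the trace of the type $D_n$ projector computed there. For even $k$ it first vanishes at $n=k/2+1$, and $\sA_k=\{-k/2,\dots,k/2\}$. The type $B_n$ Temperley--Lieb algebra modulo the radical of its trace is $\End_\cC(V_{k/2}\otimes V_1^{\otimes n})$. For odd $k$ none of the $\delta_n$ vanishes, in accordance with the last statement of Theorem~\ref{thm:fusion}.
\end{beis}

We finish with the analogue of the subfactors of \cite{We12} for all symmetric pairs.

\begin{koro}[Subfactors]
If $m$ divides $k$, then $\bigoplus_{\lambda\in\Gamma\cap P_k}V_\lambda$ is a $Q$-system in $\cC$. It defines an irreducible subfactor of finite depth and of index $\sum_{\lambda\in\Gamma\cap P_k}\dim_qV_\lambda$. The principal graph is the component of $0$ in the bipartite graph on $P_k\sqcup\sA_k$ with $[\overline X_0\otimes V_\lambda:\overline X_\nu]$ edges between $\lambda$ and $\nu$.
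\end{koro}
\begin{proof}
The category $\cC$ is unitary, \cite{We98}. The algebra in Theorem~\ref{thm:fusion}\,iv) is connected and has a semisimple module category. It is therefore isomorphic to a $Q$-system, \cite{CGGH}. The rest is the standard correspondence between $Q$-systems and subfactors.
\end{proof}

\end{document}
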